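# A short proof of Gevrey 3 and Gevrey 4 well-posedness for non-effectively hyperbolic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishitani proved that a second order hyperbolic operator whose Hamilton map has a Jordan block of size four is well posed, for all lower order terms, in the Gevrey classes $s<3$. The range is $s<4$ if no bicharacteristic is tangent to the double characteristic manifold. We give a short proof using only classical symbols, the Fefferman–Phong inequality and an elementary Hilbert space lemma. The proof also gives local solvability at the endpoints $s=3$ and $s=4$.

## 1. Introduction

Let $G^s$ be the Gevrey class of order $s$. Let $\mathcal G^s$ be the class of smooth functions each of whose $t$-derivatives is, locally uniformly, of class $G^s$ in the remaining variables. Near $0\in\mathbb R^{1+n}$ consider
$$P=-D_t^2+\sum_{j+|\alpha|\le2,\ j<2}a_{j,\alpha}(t,x)D_x^\alpha D_t^j ,$$
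with principal symbol $p$. We write
$$H_fg=\{f,g\}=f_\tau g_t-f_tg_\tau+f_\xi\cdot g_x-f_x\cdot g_\xi .$$
Let $\Sigma$ be the set of critical points of $p$ with $(\tau,\xi)\ne0$. The Hamilton map $F$ is the linearization of $H_p$ there. We assume:

- **(H1)** The roots $\tau$ of $p$ are real.
- **(H2)** $\Sigma$ is a manifold, $p$ vanishes on it exactly to second order (that is, $\ker F=T\Sigma$), and the symplectic form has constant rank on it.
- **(H3)** $W:=\ker F^2\cap\operatorname{Im}F^2\neq\{0\}$ on $\Sigma$.

Put $k=4$ if no bicharacteristic is tangent to $\Sigma$, and $k=3$ otherwise.

**Theorem.** *Assume (H1)–(H3), and let the coefficients be in $\mathcal G^\sigma$ with $1<\sigma<k/(k-1)$. The lower order terms are arbitrary. Consider*
$$Pu=f,\qquad u|_{t=0}=u_0,\qquad \partial_tu|_{t=0}=u_1,$$
*with $f\in\mathcal G^s(\mathbb R^{1+n})$ and $u_0,u_1\in G^s(\mathbb R^n)$.*

1. *If $\sigma\le s<k$, there is a solution $u\in\mathcal G^s$ in a neighborhood of $0$ independent of the data.*
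2. *If $s=k$, there is a solution $u\in\mathcal G^k$ in a neighborhood of $0$ that may depend on the data.*
3. *Two $C^2$ solutions with the same data agree near $0$.*

For coefficients analytic in $x$, part 1 covers all $1<s<k$. Estimate (15) below gives continuous dependence on the data.

**Previous results.** Well-posedness for $s<2$ requires only (H1), by Ivrii [Iv] and Bronshtein [Br]. Bernardi and Nishitani obtained the ranges $s<3$ and $s<4$ when $\operatorname{codim}\Sigma=3$ [BN3, BN4]. Nishitani [N26, Theorems 1.1 and 1.2] removed this restriction, for coefficients that are analytic or of Gevrey order close to $1$. To my knowledge, that is the only previous proof in arbitrary codimension.

Both thresholds are optimal, by known examples which we quote as [N26] does. For suitable $c\in\mathbb C$, the Cauchy problem for
$$-D_t^2+2x_1D_tD_2+D_1^2+cD_2$$
is not locally solvable in $G^s$ for $s>4$ [H3, N17]. After adding $x_1^3D_2^2$, it is not locally solvable for $s>3$ [BN3, N22]. These operators have $k=4$ and $k=3$ respectively.

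**What is new.** The main contribution is the proof. The argument of [N26] uses symplectic changes of coordinates, weights of type $(\rho,\frac12)$, a Gevrey calculus for their exponentials, and a gluing of microlocal parametrices. None of these is needed here.

We conjugate instead by $e^{\mu A/h}$, where $A$ is a classical self-adjoint operator. For large $\mu$, an ordinary Carleman estimate absorbs all lower order terms. For smaller $\mu$, it absorbs them outside a short spectral interval of $A$. On that interval $e^{\mu A/h}$ is not too large, so we can halve $\mu$ repeatedly and remove the weight (Lemma 1).

Part 2 and the explicit range of $\sigma$ are by-products not contained in [N26].

**Results used.** Besides the standard semiclassical calculus [Z] and the theory of strictly hyperbolic equations, we use three published facts.

- **(A)** [H1, Theorem 1.4.6], [H2, Theorem 21.5.3]. The Hamilton map of a hyperbolic quadratic form has at most one nilpotent Jordan block of size greater than $2$, and such a block has size $4$.
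- **(B)** [N04]; see also [N17]. Assume (H1)–(H3) and that no bicharacteristic is tangent to $\Sigma$. Then locally there is a smooth real function $S$ such that, on $\Sigma$, we have $S=0$, $H_S\in\ker F^2\setminus\ker F$ and $H_S^3p=0$.
- **(C)** [FP], [H2, Theorem 18.6.8]. If $b\ge0$ is bounded with all its derivatives, its semiclassical Weyl quantization satisfies $b^w\ge-Ch^2$. Here $C$ depends on finitely many of these bounds.

Fact (B) concerns only the Hamilton flow. As in [N26], it serves to turn the hypothesis $k=4$ into a bracket identity.

The factorization of $p$ and the direction of the weight in §3 follow [BN3, BN4, N26]. Varying a conjugation parameter is in the spirit of Mourre [M]. Complex absorption, the Carleman commutator identity and Ovsyannikov's scale argument are standard devices. Gevrey operators are treated as superpositions of translations, as in §4, in [HLSZ].

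**Reduction.** A change of the $x$ variables along a flow, followed by conjugation with a nonvanishing function, removes the terms in $D_tD_{x_j}$ and $D_t$. These standard operations preserve the hypotheses and the classes $\mathcal G^s$, $s\ge\sigma$. So we assume
$$P=-D_t^2+\sum_{|\alpha|\le2}D_x^\alpha\, a_\alpha(t,x),\qquad p=a(t,x,\xi)-\tau^2,\qquad a\ge0 .$$
Then $\Sigma=\{\tau=a=0\}$. Fix a small $r\in(0,1)$ and put
$$\mathcal K=\{|t|\le3r,\ |x|\le3r,\ \tfrac15\le|\xi|\le5\}.$$

## 2. Removing a weight

**Lemma 1.** *Let $A=A^*$ and $G$ be bounded operators on a Hilbert space. Let $h,\gamma,\mu_*>0$, and put $G_\mu=e^{-\mu A/h}Ge^{\mu A/h}$. Suppose that for $0\le\mu\le\mu_*$, both $R=G_\mu$ and $R=G_\mu^*$ satisfy*
$$\sqrt{\gamma(\gamma+\mu)}\,\|ARf\|+\gamma\mu\|Rf\|\le C_1(\|f\|+h\|Rf\|).\tag{1}$$
*If $\gamma\mu_*\ge2C_1h$, then*
$$\|G\|\le Ch^{-1}\exp\big(C\sqrt{\mu_*/\gamma}\big),$$
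*where $C$ depends only on $C_1$.*

*Proof.* Put $\nu(\mu)=\max(1,h\|G_\mu\|)$. By (1), $\nu(\mu_*)=1$.

Fix $\mu$. Let $\varrho=2C_1h/\sqrt{\gamma(\gamma+\mu)}$ and $\Pi=1_{[-\varrho,\varrho]}(A)$. Since $\|v\|\le\|\Pi v\|+\varrho^{-1}\|Av\|$, inequality (1) gives $\|R\|\le h^{-1}+2\|\Pi R\|$. Applied to vectors in the range of $\Pi$, it also gives $\|R\Pi\|\le h^{-1}+2\|\Pi R\Pi\|$. Using the first bound for $G_\mu$ and the second for $G_\mu^*$, we get
$$\|G_\mu\|\le3h^{-1}+4\|\Pi G_\mu\Pi\|.$$
For $\mu'\ge\mu$, the spectral theorem gives $\|\Pi G_\mu\Pi\|\le e^{2(\mu'-\mu)\varrho/h}\|G_{\mu'}\|$. Hence
$$\nu(\mu)\le7e^{4C_1\sqrt{1+\mu/\gamma}}\,\nu(\mu')\qquad\text{if }\mu\le\mu'\le2\mu+\gamma .$$
Apply this along $\mu_j=\min((2^j-1)\gamma,\mu_*)$. Then $\log\nu(0)$ is at most the sum of $\log7+4C_12^{j/2}$ over $2^j<1+\mu_*/\gamma$. This sum is $O(\sqrt{1+\mu_*/\gamma})$. ∎

## 3. The weight

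Given a local representation $a=y_1^2+|y'|^2$ with a smooth real vector $y=(y_1,y')(t,x,\xi)$, put
$$\Lambda=\tau-y_1,\qquad M=\tau+y_1,\qquad\text{so that}\qquad p=|y'|^2-\Lambda M .$$
We use two ideals of smooth functions,
$$\mathcal I=(\Lambda,y',y_1),\qquad \mathcal J=(\Lambda,y',y_1^2).$$
They satisfy $\mathcal I^2\subset\mathcal J\subset\mathcal I$.

**Lemma 2.** *There are real functions $\phi,g\in\mathcal G^\sigma$ of $(t,x,\xi)$, defined near $\mathcal K$, with $g=0$ if $k=4$, such that near each point of $\mathcal K$ one can choose $y$ with*
$$\phi,\ H_\phi\Lambda-g\in\mathcal J,\qquad g,\ \phi_t-1,\ H_\phi y_1+1,\ H_\phi y'\in\mathcal I,\qquad H_\Lambda\mathcal I\subset\mathcal I.\tag{2}$$

*Proof.* **Choice of $\phi$.** By (A), at each point of $\Sigma$ the space $W$ has a basis $X_0,FX_0$, with $FX_0\in\ker F$. Since $\operatorname{Im}F$ and $\ker F$ are symplectically orthogonal, the Hessian $p''=a''-2d\tau^2$ vanishes on $W$.

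We have $d\tau(X_0)\ne0$, because otherwise $a''\ge0$ would force $FX_0=0$. Also $dt\circ F=-2d\tau$, so $dt(FX_0)\ne0$ and $d\tau(FX_0)=0$. Hence there is a unique $X\in W$ with $dt(X)=0$ and $d\tau(X)=-1$, and it satisfies $FX\neq0$.

The linear system
$$F^4Y=0,\qquad dt(F^2Y)=0,\qquad d\tau(F^2Y)=-1$$
is therefore solvable on $\Sigma$, and its solutions satisfy $F^2Y=X$. Its kernel is $\ker F^2$, whose dimension $\dim\ker F+\dim(\ker F\cap\operatorname{Im}F)$ is locally constant by (H2).

Extend $F$ off $\Sigma$ as the Jacobian matrix of $H_p$, which does not depend on $\tau$. Cramer's rule and a Gevrey partition of unity give $Y(t,x,\xi)\in\mathcal G^\sigma$, defined near $\mathcal K$, that solves the system on $\Sigma$.

Let $\phi=(FY)a$, the derivative of $a$ along $FY$. On $\Sigma$ we have $d\tau(FY)=-\frac12dt(X)=0$, so $\phi-(FY)p$ vanishes there to second order. For every vector field $V$ we have $H_{Vp}=FV$ on $\Sigma$. Thus, on $\Sigma$,
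$$\phi=0,\qquad H_\phi=X,\qquad\phi_t=1 .$$

**Choice of $y$.** Where $a>0$, take $y_1=0$ and $y'=\sqrt a$. Both ideals then contain $1$, and (2) is trivial.

Near a zero of $a$, the Morse lemma gives $a=|y|^2$ with independent $dy_j$. Then $\mathcal I$ is the ideal of functions vanishing on $\Sigma$. Since $p''(X,X)=0$, we have $|Xy|=1$ on $\Sigma$. After a smooth rotation of $y$, we may assume $Xy_1=-1$ and $Xy'=0$ there. Then also $X\Lambda=0$. Consequently, an element $v\in\mathcal I$ lies in $\mathcal J$ exactly when $Xv=0$ on $\Sigma$. In particular $\phi\in\mathcal J$.

Next, $H_\phi p\in2\Lambda+\mathcal I^2$. So on $\Sigma$ we have $2H_\Lambda=FX\in\ker F=T\Sigma$. This proves $H_\Lambda\mathcal I\subset\mathcal I$.

**Choice of $g$.** Let $S\in\mathcal I$ satisfy $H_S\in\ker F^2\setminus\ker F$ on $\Sigma$. Since $H_S\in\operatorname{Im}F$, we have $FH_S\in W\cap\ker F=\mathbb R FX$. So $H_S-cX$ is tangent to $\Sigma$ for some function $c\ne0$. It follows that $H_Sv=cH_\phi v$ on $\Sigma$ for all $v\in\mathcal I$.

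In particular $\{\phi,S\}\in\mathcal I$, and hence $[H_\phi,H_S]\Lambda=-H_\Lambda\{\phi,S\}\in\mathcal I$. Leibniz' rule now gives, on $\Sigma$,
$$H_S^3p=-3(H_SM)H_S^2\Lambda=6c^2H_\phi H_S\Lambda=6c^3H_\phi^2\Lambda .$$

If $k=4$, then (B) gives $H_\phi^2\Lambda=0$ on $\Sigma$, so $H_\phi\Lambda\in\mathcal J$. If $k=3$, put
$$g=\tfrac1{12}(H_\phi^3p)|_{\tau=0}\,H_\phi a\in\mathcal I .$$
On $\Sigma$ we have $H_\phi^2a=2$, so the identity above with $S=\phi$ gives $Xg=H_\phi^2\Lambda$. Thus $H_\phi\Lambda-g\in\mathcal J$. ∎

We will construct solutions by strictly hyperbolic approximation. **From now on, replace $P$ by $P+\varepsilon^2|D_x|^2$ and $a$ by $a+\varepsilon^2|\xi|^2$, with $0\le\varepsilon\le1$.** Keep $\phi$ and $g$, append $\varepsilon|\xi|$ to $y'$, and regard $\varepsilon$ as an additional variable. Then (2) persists, because every Poisson bracket with $\varepsilon|\xi|$ is a multiple of $\varepsilon|\xi|$.

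Let $K\ge1/r$ be a large constant and let $|t_0|\le1/K$. Put $z=t-t_0$ if $k=3$, and $z=0$ if $k=4$. Our weight is
$$\psi=\phi+zg+Kta .$$
We study it on
$$B=\{|t|\le2/K,\ |x|\le2r,\ \tfrac14\le|\xi|\le4\},\qquad |\tau|\le\tau_0,$$
where $\tau_0^2=2+2\sup a$, the supremum being over $\mathcal K$ and $\varepsilon$.

Cover $\mathcal K$ by finitely many patches from Lemma 2. On each patch, elements of $\mathcal I$ are $O(d_I)$ and elements of $\mathcal J$ are $O(d_J)$, where
$$d_I=|\tau|+\sqrt a,\qquad d_J=|\Lambda|+|y'|+a\lesssim d_I .$$
All constants are uniform in $\varepsilon$ and $t_0$. Those written $C_0$ are also independent of $K$.

**Lemma 3.** *On $B\times\{|\tau|\le\tau_0\}$,*
$$|H_\psi p-2\Lambda-2K\tau a|\le C_0(d_I+|z|)d_J,\qquad|\psi_t-1|\le C_0/K+Cd_I,\tag{3}$$
$$|H_pH_\psi p|\lesssim(d_I+|z|)d_J,\qquad|\psi|\lesssim d_J+|z|d_I.\tag{4}$$
*Moreover,*
$$\begin{aligned}k=3:&\quad|H_\psi^2p|\lesssim d_I+z^2;\\ k=4:&\quad|H_\psi^2p|\lesssim d_J,\qquad|H_\psi^3p|+|\{H_\psi^2p,H_\psi p\}|\lesssim d_I.\end{aligned}\tag{5}$$

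*Proof.* The bounds for $\psi$ and $\psi_t$ follow directly from (2) and $|z|\le3/K$. From $p=|y'|^2-\Lambda M$, $M=2\tau-\Lambda$ and (2), we get
$$H_p\mathcal I\subset\mathcal J,\qquad H_p\Lambda,\ H_pa\in\mathcal{IJ},\qquad H_\phi p\in2\Lambda-2\tau g+\mathcal{IJ}.$$
Also $H_{zg}p=2\tau g-zH_pg$ and $H_{ta}p=2\tau a-tH_pa$. Therefore
$$H_\psi p=2\Lambda+2K\tau a+r_1+Ktr_2+zr_3,$$
where $r_1,r_2\in\mathcal{IJ}$ and $r_3\in\mathcal J$ do not depend on $K$ or $t_0$. Since $|Kt|\le2$, this gives (3). Applying $H_p$ gives (4), because $H_p(\mathcal{IJ})\subset\mathcal{IJ}$ and $H_pz\in\mathcal I$.

Modulo $\mathcal I$ we have $H_\psi\Lambda=-H_\Lambda\psi\equiv0$ and $H_\psi y'\equiv zH_gy'$. Hence $H_\psi^2p\equiv2z^2|H_gy'|^2$, which proves (5) for $k=3$.

If $k=4$, the same congruences give $H_\psi\mathcal J\subset\mathcal I$, and so $H_\psi(\mathcal{IJ})\subset\mathcal J$. In addition, $H_\psi\Lambda=H_\phi\Lambda-KH_\Lambda(ta)\in\mathcal J$. Since $H_\psi p\in2\Lambda+\mathcal{IJ}$, we obtain $H_\psi^2p\in\mathcal J$ and $H_\psi^3p\in\mathcal I$. The last bound follows from $\{\mathcal I,2\Lambda+\mathcal I^2\}\subset\mathcal I$. ∎

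## 4. Conjugation

Let $0<h\le1$ and write $b^w=b^w(x,hD_x)$. For $b(x,\xi)=\int e^{i(\zeta_1\cdot x+\zeta_2\cdot\xi)}d\hat b(\zeta)$, with $\hat b$ a complex measure, put
$$\|b\|_\rho=\int e^{\rho|\zeta|^{1/\sigma}}d|\hat b|(\zeta).$$
A bound *in $\mathcal F$* means a bound in $\|\cdot\|_\rho$ for some fixed $\rho>0$. Constants lie in $\mathcal F$, as do compactly supported $G^\sigma$ functions of $\xi$ or of $(x,\xi)$.

We have $b^w=\int T_\zeta\,d\hat b(\zeta)$ with the unitary operators $T_\zeta=e^{i(\zeta_1\cdot x+\zeta_2\cdot hD_x)}$. Hence $\|b^w\|\le\|b\|_\rho$.

**Lemma 4.** *Let $\varphi,b$ be bounded in $\mathcal F$. There is $\delta_0>0$ such that, for $|\mu|\le\delta_0h^{1-1/\sigma}$,*
$$e^{-\mu\varphi^w/h}\,b^w\,e^{\mu\varphi^w/h}=b_\mu^w+O(\exp(-h^{-1/\sigma}))$$
*in operator norm, where for each fixed $J$*
$$b_\mu=\sum_{j<J}\frac{(i\mu H_\varphi)^jb}{j!}+O(|\mu|^J+h)\quad\text{in }\mathcal F .$$

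*Proof.* Define $\mathcal L$ by $(\mathcal Lb)^w=-h^{-1}[\varphi^w,b^w]$. We have
$$-h^{-1}[T_\zeta,T_\eta]=\frac{2i}h\sin\Big(\frac h2(\zeta_1\cdot\eta_2-\zeta_2\cdot\eta_1)\Big)T_{\zeta+\eta}.$$
Hence $\mathcal Lb=iH_\varphi b+O(h)$ in $\mathcal F$.

Choose $\rho$ so that $\|\varphi\|_{2\rho}$ and $\|b\|_\rho$ are bounded. The coefficient above has modulus at most $|\zeta||\eta|$, and $|\cdot|^{1/\sigma}$ is subadditive. Therefore
$$\|\mathcal Lv\|_{\rho'}\le C(\rho''-\rho')^{-\sigma}\|v\|_{\rho''}\qquad(0\le\rho'<\rho''\le\rho).$$
Using this in $j$ equal steps gives
$$\|\mu^j\mathcal L^jb/j!\|_{\rho/2}\le(C|\mu|j^{\sigma-1})^j\|b\|_\rho .$$

Let $N=\lceil h^{-1/\sigma}\rceil$ and $b_\mu=\sum_{j<N}\mu^j\mathcal L^jb/j!$. For small $\delta_0$ we have $C|\mu|N^{\sigma-1}\le e^{-2}$ and $2|\mu|\|\varphi^w\|/h\le N$. The remainder in Taylor's formula in $\mu$ is then $O(e^Ne^{-2N})$. The terms with $J\le j<N$ sum to
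$$O\Big(\sum_{j\geq J}(|\mu|j^{\sigma-1})^Je^{-2(j-J)}\Big)=O(|\mu|^J).\qquad∎$$

**A global operator.** Put $\Omega=\{\frac12\le|\xi|\le3\}$. Choose $G^\sigma$ functions with values in $[0,1]$ as follows:

- $\chi(t,x,\xi)$ is supported in $\mathcal K$ and equals $1$ near $B$.
- $\chi_0(t)$ has compact support and equals $1$ near $[-2r,2r]$.
- $\kappa(t,x,\xi)$ equals $1$ outside $B$ and vanishes on $\{|t|\le1/K,\ |x|\le r,\ \xi\in\Omega\}$.
- $\theta(\xi)$ is supported in $\Omega$ and equals $1$ on $\{1\le|\xi|\le2\}$.

Let $\operatorname{Op}$ be the quantization that places $hD_x$ to the left of $x$. Then $\operatorname{Op}(b)=\tilde b^w$, where $\tilde b$ is obtained by multiplying $\hat b$ by $e^{ih\zeta_1\cdot\zeta_2/2}$. In particular $\tilde b=b+O(h)$ in $\mathcal F$. Define
$$\mathcal P=-(hD_t)^2+\operatorname{Op}(2i\kappa^4)\,hD_t+\operatorname{Op}\Big(\kappa^8+\chi\sum_{|\alpha|\le 2} h^{2-|\alpha|}a_\alpha\xi^\alpha\Big).$$
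Its principal symbol is $\chi a-(\tau-i\kappa^4)^2$. By the choice of quantization,
$$1_\Omega(hD_x)\mathcal Pu=1_\Omega(hD_x)\,h^2Pu\qquad\text{for }|t|\le1/K,\tag{6}$$
whenever $u$ is supported in $|x|\le r$.

**Parameters.** Let
$$\gamma=Lh^{1-1/k}\le h^{1-1/\sigma},\qquad0\le\beta\le c_0\gamma,\qquad0\le\mu\le\mu_*:=h^{1/k}.\tag{7}$$
We will first fix $K$ large, then fix $c_0$ small, and finally take $h+1/L$ small. The notation $o(\cdot)$ refers to this last limit. All estimates are uniform in the parameters (7).

Set
$$E=e^{\beta\theta(hD_x)/h},\qquad A=(\chi\psi)^w,\qquad\omega(t)=\int_{t_0}^t(\gamma+\chi_0z^4)\,dt',\qquad\Gamma=\omega'+\kappa^4,$$
$$P_\mu=e^{-\mu A/h}e^{-\omega/h}\,E\mathcal PE^{-1}\,e^{\omega/h}e^{\mu A/h}.$$
The weight $E$ will select one dyadic frequency block.

Write $\mathcal H^j=\langle hD_t\rangle^{-j}L^2(\mathbb R^{1+n})$, and fix $J$ with $J(1-1/\sigma)\ge1$. With Weyl quantization now in all variables, we claim that
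$$P_\mu=p_\mu^w+O_{\mathcal H^1\to\mathcal H^{-1}}(h),\qquad p_\mu=\sum_{j<k}\sum_{l<J}\frac{(i\mu H_{\chi\psi})^j}{j!}\frac{(-i\beta H_\theta)^l}{l!}\big(\chi a-(\tau-i\Gamma)^2\big).\tag{8}$$

Indeed, conjugation by $e^{\omega/h}$ replaces $hD_t$ by $hD_t-i\omega'$. To the coefficients we apply Lemma 4 twice at fixed $t$, noting that $\beta^J,\mu^k\le h$. The second application is allowed, and keeps the first error exponentially small, because $\sigma<k/(k-1)$ gives $\mu/h=o(h^{-1/\sigma})$. The same expansion holds for $hD_t$, by Lemma 4 and the identity
$$e^{-\mu A/h}hD_te^{\mu A/h}=hD_t-i\int_0^\mu e^{-\mu'A/h}(\partial_tA)e^{\mu'A/h}d\mu' .$$
Multiplying these expansions and using Leibniz' rule gives (8).

We have $p_\mu=-\tau^2+b_1\tau+b_0$, where $b_0,b_1$ are bounded with all their derivatives. So pairing $P_\mu v$ with $v$ gives
$$\|v\|_{\mathcal H^1}\lesssim\|P_\mu v\|+\|v\|,\qquad v\in\mathcal H^2.\tag{9}$$
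The same holds for the formal adjoint $P_\mu^*$.

## 5. The Carleman estimate

**Proposition 5.** *For $v\in\mathcal H^2$,*
$$\sqrt{\gamma(\gamma+\mu)}\,\|Av\|+\gamma\mu\|v\|\le C_1(\|P_\mu v\|+h\|v\|).$$
*The same estimate holds for $P_\mu^*$.*

*Proof.* Put $q=\langle\tau\rangle^{-2}p_\mu$, which is bounded with all its derivatives. It suffices to prove the pointwise inequalities
$$|q|\gtrsim\sqrt{\gamma(\gamma+\mu)}\,|\chi\psi|+\gamma\mu,\qquad h|\{\operatorname{Re}q,\operatorname{Im}q\}|\le\tfrac12|q|^2+Ch^2.\tag{10}$$
Indeed, the symbol of $(q^w)^*q^w$ is $|q|^2+h\{\operatorname{Re}q,\operatorname{Im}q\}+O(h^2)$, and that of $A^2$ is $(\chi\psi)^2+O(h^2)$. So (10) and (C) bound the left side of the proposition by $C(\|q^wv\|+h\|v\|)$. Since $q^w=\langle hD_t\rangle^{-2}p_\mu^w+O(h)$, we conclude by (8) and (9). For $P_\mu^*$, replace $q$ by $\bar q$.

Outside $B\times\{|\tau|\le\tau_0\}$ we have $|q|\ge c>0$, because
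$$|\chi a-(\tau-i\Gamma)^2|\ge\max(\Gamma^2,\tau^2-\chi a)$$
and the other terms of $p_\mu$ are $o(\langle\tau\rangle)$. There (10) is clear.

From now on we work in $B\times\{|\tau|\le\tau_0\}$, where $\Gamma=\gamma+z^4+\kappa^4$. By (7),
$$\mu^3\le\mu^{k-1}=o(\gamma),\qquad\mu z^2=o(\Gamma),\qquad h\gamma^{-5/4}=o(1).\tag{11}$$
For the middle relation when $k=3$, use $\mu=o(\sqrt\gamma)$ and $\sqrt\gamma z^2\le\Gamma$.

**Step 1: a model symbol.** Put
$$\Theta=\Gamma+K\mu a,\qquad\Theta'=\Theta+2\mu,\qquad\Delta=d_I+\Gamma+\mu,$$
$$p^0=|y'|^2-(\Lambda-i\Theta)(M-i\Theta')=p+2i\Theta\tau+\Theta^2+2i\mu\Lambda+2\mu\Theta,$$
and let $m=|p^0|$. The identity
$$\operatorname{Im}\big(p^0(\Lambda+i\Theta)\big)=\Theta|y'|^2+\Theta'|\Lambda-i\Theta|^2$$
gives $m\ge\Theta'|\Lambda-i\Theta|$ and $m\ge2\sqrt{\Theta\Theta'}|y'|$. By symmetry, $m\ge\Theta|M-i\Theta'|$. Also $m\ge|\Lambda M|-|y'|^2$. Since $\mu a\le\Theta$, these inequalities give
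$$\Theta\Delta+\sqrt{\mu\Theta}\,d_J\le C_0m,\qquad\tau^2-a\le m.\tag{12}$$

If $\tau^2\le2a$, then $d_I\le3\sqrt a$. Otherwise $d_Id_J\le C_0\tau^2\le2C_0m$. Using $\mu a\le\Theta/K$ and (11), we get in both cases
$$\mu(d_I+|z|)d_J\le(C_0K^{-1/2}+o(1))\,m.\tag{13}$$

**Step 2: comparison with $p_\mu$.** Put $Z=2i\Gamma\tau+\Gamma^2$ and $Z_\mu=\sum_{j<k}(i\mu H_\psi)^jZ/j!$. Since $|\nabla(p+Z)|\lesssim\Delta$, formula (8) reads
$$p_\mu=\sum_{j<k}\frac{(i\mu H_\psi)^jp}{j!}+Z_\mu+\beta\ell,\qquad|\ell|\lesssim\Delta,\quad|\nabla\ell|\lesssim1 .$$
The form of $\Gamma$ gives $|\partial^\alpha\Gamma|\lesssim\Gamma^{1-|\alpha|/4}$. Hence $|\partial^\alpha Z|\lesssim\Gamma^{1-|\alpha|/4}(\Delta+\Gamma^{1/4})$. Moreover $\mu\Gamma^{-1/4}=o(1)$, and
$$i\mu H_\psi Z=2\mu\Gamma\psi_t+2i\mu(i\tau+\Gamma)H_\psi\Gamma .$$
It follows that
$$Z_\mu=Z+2\mu\Gamma\psi_t+o(\Gamma\Delta),\qquad|\nabla Z_\mu|\lesssim\Gamma^{3/4}\Delta+\Gamma .$$
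Therefore
$$\begin{aligned}p_\mu-p^0={}&i\mu(H_\psi p-2\Lambda-2K\tau a)+2\mu\Gamma(\psi_t-1)+\beta\ell\\&+(\Gamma^2-\Theta^2)-2K\mu^2a+\sum_{2\le j<k}\frac{(i\mu H_\psi)^jp}{j!}+o(\Gamma\Delta).\end{aligned}$$

By (3), (12) and (13), the first line has modulus at most $(C_0K^{-1/2}+Cc_0+o(1))m$. The second line is $o(m)$, by (5), (12) and the following bounds:

- $\Theta^2-\Gamma^2\le2K\mu a\Theta=o(\Theta d_I)$.
- $\mu^2a\le\mu^2d_J=o(\sqrt{\mu\gamma}\,d_J)$.
- $\mu^{k-1}d_I=o(\gamma d_I)$ and $\mu^2z^2=o(\mu\Gamma)$.

Choose $K$ large and then $c_0$ small, so that $|p_\mu-p^0|\le m/2$ in the limit considered. Then $|q|\gtrsim m$. Since $\sqrt{\gamma\mu}\,|z|\le\Gamma$, (4) and (12) give
$$(\gamma+\sqrt{\gamma\mu})|\psi|+\gamma\mu\lesssim m .$$
This proves the first inequality in (10).

**Step 3: the bracket.** By Step 2,
$$p_\mu=p+i\mu H_\psi p-\tfrac12\mu^2H_\psi^2p+R,\qquad|\nabla R|\lesssim\Gamma^{3/4}\Delta+\Gamma .$$
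Each of these four terms has gradient $O(\Delta)$. Hence
$$\{\operatorname{Re}p_\mu,\operatorname{Im}p_\mu\}=\mu H_pH_\psi p-\tfrac12\mu^3\{H_\psi^2p,H_\psi p\}+O(\Gamma^{3/4}\Delta^2+\Gamma\Delta).$$
The first term is $O(m)$ by (4) and (13). The second is $O(h)$ if $k=3$, and it is $O(\gamma d_I)=O(m)$ by (5) if $k=4$. The last is $O(\gamma^{-5/4}m^2+m)$ by (12). Differentiating the factor $\langle\tau\rangle^{-2}$ contributes a further $O(m)$. Thus
$$h|\{\operatorname{Re}q,\operatorname{Im}q\}|\lesssim h^2+hm+h\gamma^{-5/4}m^2 .$$
Together with $|q|\gtrsim m$ and (11), this gives the second inequality in (10). ∎

## 6. Proof of the theorem

### The propagator

The equation $E\mathcal PE^{-1}v=0$ is a second order ordinary differential equation in $L^2(\mathbb R^n)$. By Lemma 4, its coefficients are uniformly bounded operators. Let $U(t,t_0)$ be its propagator, acting on $(v,hD_tv)$.

**Proposition 6.** *For $-1/K\le t_0\le t\le1/K$,*
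$$\|U(t,t_0)\|\le\mathcal M\,e^{3\gamma(t-t_0)/h},\qquad\mathcal M=Ch^{-1}\exp\big(C\sqrt{\mu_*/\gamma}\big).$$

*Proof.* For large $|t|$ we have $P_\mu=(h\partial_t+1+\gamma)^2$. The nonzero solutions of this constant coefficient equation decay exponentially at $+\infty$ and grow at $-\infty$, and its forward fundamental solution is integrable. Solving forward from $-\infty$ therefore shows that $P_\mu:\mathcal H^2\to L^2$ is bijective. So is $P_\mu^*$, by solving backward.

By Proposition 5, and since $\gamma\mu_*=Lh$, Lemma 1 applies to $G=P_0^{-1}$. With (9), it gives
$$\|v\|_{\mathcal H^1}\le\mathcal M\|P_0v\|,\qquad v\in\mathcal H^2 .$$

Now let $P_0v=0$ on $\mathbb R$, and put $V(t)=\|(v,hD_tv)(t)\|$. Over a time interval of length $h$, $V$ changes by at most a constant factor. Take $\zeta(t)$ equal to $0$ for $t\le t_0-h$ and to $1$ for $t\ge t_0$, with $\zeta^{(j)}=O(h^{-j})$. Then $\zeta v\in\mathcal H^2$, and for $t\ge t_0$,
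$$h^{1/2}V(t)\lesssim\|\zeta v\|_{\mathcal H^1}\le\mathcal M\|P_0(\zeta v)\|\lesssim\mathcal Mh^{1/2}V(t_0).$$
After enlarging $C$, this says that $\|U(t,t_0)\|\le\mathcal Me^{\omega(t)/h}$. If $k=4$, then $\omega(t)=\gamma(t-t_0)$ and we are done.

Let $k=3$. For $t-t_0\le h^{1/6}$ we have $z^4\le\gamma$, so $\omega(t)\le2\gamma(t-t_0)$. Also $\sqrt{\mu_*/\gamma}=L^{-1/2}h^{-1/6}$, so
$$\mathcal M\le\exp(Lh^{-1/6})=\exp(\gamma h^{1/6}/h).$$
Divide $[t_0,t]$ into intervals of length $h^{1/6}$ and one shorter interval. Each full interval contributes at most $\exp(3\gamma h^{1/6}/h)$. Only the last one needs the factor $\mathcal M$. ∎

### Existence

Cut off the data and subtract $u_0+tu_1$. We may then assume that $u_0=u_1=0$ and that $f$ is supported in $|x|\le r/2$. For some $\delta\in(0,c_0]$,
$$C_f:=\sup_{|t|\le1/K}\|e^{\delta|D_x|^{1/s}}f(t)\|<\infty .$$

Put $\beta=\frac12\delta h^{1-1/s}$, and choose $\gamma$ as follows.

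- If $s<k$, take $\gamma=\beta/c_0$. Then $L\to\infty$ as $h\to0$.
- If $s=k$, take $\gamma=Lh^{1-1/k}$, with a large constant $L$ depending on $\delta$.

In both cases, for small $h$, conditions (7) hold and
$$C\sqrt{\mu_*/\gamma}\le CL^{-1/2}h^{-1/k}\le\beta/(4h).$$
Take $T\le\min(1/K,\beta/(12\gamma))$. This bound does not depend on $h$, and for $s<k$ it does not depend on the data. Proposition 6 gives
$$\|U(t,t')\|\le Ch^{-1}e^{\beta/(2h)},\qquad0\le t'\le t\le T.\tag{14}$$

For $\varepsilon>0$ the operator is strictly hyperbolic, and its propagation speed is bounded independently of $\varepsilon$. Decrease $T$ according to this speed. Then $Pu=f$, with zero Cauchy data, has a smooth solution $u=u_\varepsilon$ on $[0,T]$ supported in $|x|\le r$.

Put $N(t)=\|u(t)\|_{H^2}+\|u_t(t)\|$. By the equation,
$$\|u_{tt}\|+\|\mathcal Pu\|\lesssim C_f+N .$$
Since $\theta$ is supported in $\Omega$, identity (6) and the choice of $\beta$ give
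$$\|E\mathcal Pu\|\le e^{\beta/h}\|1_\Omega(hD_x)f\|+\|\mathcal Pu\|\lesssim C_f+N .$$
Apply Duhamel's formula to $Eu$. Use (14) and the fact that $E=e^{\beta/h}$ on the frequencies $1\le h|\xi|\le2$. For $h\le h_0$, with $h_0$ independent of $\varepsilon$, we obtain
$$\|1_{[1,2]}(h|D_x|)(u,u_t)(t)\|\lesssim h^{-3}\exp\big(-\tfrac14\delta h^{-1/s}\big)\Big(C_f+\int_0^tN\Big).$$

Sum over $h=2^{-j}h_0$. For the remaining bounded frequencies, use $\|(u,u_t)(t)\|\lesssim\int_0^t\|u_{tt}\|$. The result is
$$N(t)\lesssim\|e^{\delta|D_x|^{1/s}/16}(u,u_t)(t)\|\lesssim C_f+\int_0^tN .$$
Gronwall's inequality now gives, uniformly in $\varepsilon$,
$$\sup_{0\le t\le T}\|e^{\delta|D_x|^{1/s}/16}(u,u_t)(t)\|\le C_\delta\,C_f.\tag{15}$$

By the equation, each $\partial_t^ju_\varepsilon$ is then bounded in $G^s$. By Ascoli's theorem, a subsequence converges as $\varepsilon\to0$ to a solution in $\mathcal G^s$ of the original equation. This solution inherits (15) and the finite speed of propagation.

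The hypotheses are invariant under $t\mapsto-t$, so we can also solve for $t\le0$. The two solutions join smoothly by the equation. This proves parts 1 and 2.

### Uniqueness

Return to the original operator $P$. Let $u\in C^2$ satisfy $Pu=0$ near $0$, with zero Cauchy data. Let $\varphi\in G^\sigma$ have compact support in $\{|t|<\eta,\ |x|<\eta\}$, where $\eta$ is small.

The transpose ${}^tP$ has the same form and the same principal symbol as $P$. Run the construction above backward from $t=\eta$. It gives a smooth $v$ with ${}^tPv=\varphi$ on $0\le t\le\eta$, with zero Cauchy data at $t=\eta$, and supported in $|x|\le C\eta$. Integration by parts gives
$$\int_{t>0}u\varphi\,dt\,dx=0 .$$
Since $\varphi$ is arbitrary, $u=0$ near $0$ for $t\ge0$. The same argument applies for $t\le0$. This proves part 3. ∎
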